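\documentclass[9pt,twocolumn]{IEEEtran}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\ef}{\mathbb{F}}
\newcommand{\tr}{\textup{Tr}}
\newcommand{\wt}{\textup{wt}}
\newcommand{\zZ}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\ga}{\gamma}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Two-weight projective cyclic codes without Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Feng's characterization of reducible two-weight projective cyclic codes. Counting the zeros of one word of minimum weight yields an identity between two traces, and the characterization follows from that identity. We also show that the original statement needs one exception, in dimension four and characteristic two. The exceptional codes are on Vega's list, so his conjecture does hold for projective codes.
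\end{abstract}

\begin{IEEEkeywords}
cyclic code, two-weight code, projective code, trace function
\end{IEEEkeywords}

\section{Introduction}
A linear code is called projective if its coordinates, viewed as linear forms on the code, are nonzero and pairwise nonproportional. It is a two-weight code if exactly two nonzero weights occur in it. A cyclic code is called irreducible or reducible according as its check polynomial is. For background see \cite{vanLint}, and for the irreducible two-weight codes see Schmidt and White \cite{sw}. This note concerns the reducible ones.

The following notation is used in all sections.
\begin{quote}
{\it The field $\ef_q$ has characteristic $p$. For $k\ge1$, put $r=q^k$ and $\D=\frac{r-1}{q-1}$, and let $\tr:\ef_r\to\ef_q$ be the trace. Choose a generator $\ga$ of $\ef_r^*$ and put $\beta=\ga^{-1}$. The minimal polynomial of $\ga^a$ over $\ef_q$ is $h_a(x)$.}
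\end{quote}

Wolfmann \cite{wolfm} showed that a reducible two-weight projective cyclic code splits into two one-weight codes, and he found its length and weights. Vega \cite{vega} constructed two-weight codes with check polynomial $h_{a_1}(x)h_{a_2}(x)$ in each of the two situations named in item (4) below. He later conjectured that no further two-weight codes split in this way \cite{vegac}. Feng \cite[Theorem 2]{feng} treated the projective case of the conjecture. We prove his theorem in the following corrected form.

\begin{thm}\label{main}
Let $C$ be a two-weight projective cyclic code of length $n$ over $\ef_q$, where $\gcd(n,q)=1$. If $C$ is not irreducible, then $q>2$ and $C$ is the direct sum of two one-weight irreducible cyclic subcodes of a common dimension $k$. Its check polynomial is $h_{a_1}(x)h_{a_2}(x)$, where $a_1$, $a_2$ and $v:=\gcd(a_1-a_2,q-1)$ have these properties:

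(1) $a_1\not\equiv a_2q^i\pmod{r-1}$ for all $i$;

(2) $a_1$ and $a_2$ are prime to $\D$;

(3) $v=\gcd(a_1,a_2,q-1)=\frac{r-1}{n}$;

(4) either $(p,k,v)=(2,2,1)$, or
\[
1+\tilde a_2(a_1-a_2)\equiv p^j\pmod{v\D}
\]
for some $j\ge0$, where $a_2\tilde a_2\equiv1\pmod\D$;

(5) $h_{a_1}(x)$ and $h_{a_2}(x)$ both have degree $k$.
\end{thm}

The alternative $(p,k,v)=(2,2,1)$ is absent from \cite{feng}, and the theorem is false without it. A $[255,4]$ counterexample over $\ef_{16}$ is given at the end of Section \ref{sec:proof}. The proof in \cite{feng} uses the fact that the multipliers of a Singer difference set are powers of $p$, which requires $k\ge3$. We supply the missing argument for $k=2$, and so obtain every assertion of \cite[Theorem 2]{feng} except the congruence in this one case. (Our comments refer to the arXiv version of \cite{feng}; we have not compared the journal version.)

Feng's proof is the only earlier one we know of. It expresses the weights by Gauss sums, applies Kronecker's theorem on roots of unity, and finds a multiplier by a group ring computation. This gives the congruence modulo $\D$. Stickelberger's theorem and a case analysis of $p$-adic digits then lift it to the modulus $v\D$. We keep the two stages but use none of these tools. Both stages now start from one trace identity (Lemma \ref{lem:trace}), which is proved by counting. The lifting reduces to solving two linear equations (Lemma \ref{lem:lift}).

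\section{Preliminaries}
The results of this section are known, and are quoted without proof in \cite{feng}. We include short proofs, so that the note depends only on the trace description of cyclic codes and the fundamental theorem of projective geometry.

\subsection{Trace description}
The $\ef_q$-linear forms on $\ef_r$ are the maps $x\mapsto\tr(ax)$. For $a,b\in\ef_r^*$, the forms $\tr(ax)$ and $\tr(bx)$ are proportional (equivalently, have the same kernel) if and only if $a/b\in\ef_q$.

If $h_e(x)$ has degree $k$ and divides $x^n-1$, then the cyclic code of length $n$ with this check polynomial consists of the words $(\tr(a\beta^{et}))_{t\in\zZ_n}$, $a\in\ef_r$; see \cite{vanLint}. The sum of two distinct such codes, with exponents $a_1$ and $a_2$, therefore consists of the words $(A_t-B_t)_{t\in\zZ_n}$, where
\begin{equation}\label{eq:words}
A_t=\tr(a\beta^{a_1t}),\quad B_t=\tr(b\beta^{a_2t}),\quad a,b\in\ef_r.
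\end{equation}

\subsection{Wolfmann's decomposition}
The next lemma is Wolfmann's theorem \cite{wolfm}, combined with Vega's criterion for one-weight codes \cite{vegaOne}. The proof uses the usual two moments of the weight and a divisibility property going back to Delsarte \cite{del}.

\begin{lem}\label{lem:wolf}
Let $C$ be a reducible two-weight projective cyclic code of length $n$ prime to $q$. There are integers $k\ge1$ and $\lambda\ge2$ such that $n=\lambda\D$ and the nonzero weights of $C$ are $\lambda q^{k-1}$ and $(\lambda-1)q^{k-1}$. Moreover, $C$ is the direct sum of two irreducible cyclic codes of dimension $k$, each with the single nonzero weight $\lambda q^{k-1}$. Their check polynomials are $h_{a_1}(x)$ and $h_{a_2}(x)$, with $a_1,a_2$ prime to $\D$.
\end{lem}
\begin{proof}
Let $\omega_1,\omega_2$ be the nonzero weights, and let $D$ be a nonzero cyclic subcode. Each coordinate is a nonzero form on $D$. Call two positions equivalent if their forms on $D$ are proportional. By cyclicity the classes are the cosets of a subgroup of $\zZ_n$. Its order $m_D$ divides $n$ and every weight of $D$, and $m_C=1$.

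For a uniformly random $c\in D$, any two inequivalent coordinates are independent. So $\wt(c)$ has mean $\rho=n(q-1)/q$ and variance $m_D\rho/q$. Averaging $(\wt(c)-\omega_1)(\wt(c)-\omega_2)$, which vanishes for $c\ne0$, gives
\[
\omega_1\omega_2/|D|=m_D\rho/q+(\rho-\omega_1)(\rho-\omega_2).
\]
Subtracting the same equation for $C$, we get
\begin{equation}\label{eq:moment}
\omega_1\omega_2\left(\frac1{|D|}-\frac1{|C|}\right)=\frac{(m_D-1)\rho}{q}.
\end{equation}

Suppose $D\ne C$, so that $m_D>1$. Since the coordinates of $C$ are pairwise independent,
\[
\sum_{c\in C,\ c_0=1}\wt(c)-\sum_{c\in C,\ c_0=0}\wt(c)=|C|/q,
\]
and so $\gcd(\omega_1,\omega_2)$ is a power of $p$. As $m_D$ is prime to $p$, it cannot divide both weights. Hence $D$ has only one nonzero weight $\omega$. The first two moments now read $\omega(1-1/|D|)=\rho$ and $\omega\rho=\rho^2+m_D\rho/q$, whence
\begin{equation}\label{eq:one}
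\omega=m_D|D|/q,\qquad q\rho=m_D(|D|-1).
\end{equation}

Since $x^n-1$ is squarefree, $C=D\oplus E$ with $E$ cyclic. Inserting $q\rho=m_E(|E|-1)$ into \eqref{eq:moment} gives
\[
q^2\omega_1\omega_2/|C|=(m_D-1)m_E.
\]
By symmetry $m_D=m_E=:\lambda$, and then $|D|=|E|=:q^k$ by \eqref{eq:one}. The last two displays give the stated length and weights. Every proper nonzero cyclic subcode has half the dimension of $C$, so $D$ and $E$ are irreducible.

Finally, let $h_e(x)$ be the check polynomial of $D$. Positions $0$ and $t$ are equivalent exactly when $\beta^{et}\in\ef_q$, that is, when $\D\mid et$. So there are $\D/\gcd(e,\D)$ classes. Their number is also $n/\lambda=\D$, so $\gcd(e,\D)=1$. The same applies to $E$.
\end{proof}

\subsection{Multipliers of Singer difference sets}
We regard $\ef_r^*/\ef_q^*$ as the point set of the projective space $PG(k-1,q)$. Let $k\ge3$. By the fundamental theorem of projective geometry \cite[Chapter II]{artin}, every permutation of the points that maps hyperplanes onto hyperplanes is induced by an $\ef_q$-semilinear bijection of $\ef_r$. This gives the classical description of the multipliers of Singer sets \cite[Proposition 3.1.1]{Pott}.

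\begin{lem}\label{lem:singer}
Let $k\ge3$, $\gcd(w,\D)=1$ and $\theta\in\ef_r^*$. If $\tr(\theta x^w)$ and $\tr(x)$ have the same zeros in $\ef_r^*$, then $w\equiv p^j\pmod\D$ for some $j\ge0$.
\end{lem}
\begin{proof}
The map $x\mapsto x^w$ permutes the points, and takes the hyperplane $\tr(ax)=0$ onto the hyperplane $\tr(\theta a^wx)=0$. So there is a semilinear bijection $L$ with $L(x)\in\ef_q^*x^w$ for $x\ne0$, and we may assume $L(1)=1$. For $y\ne0$, the linear map $x\mapsto L^{-1}(L(xy)/L(y))$ fixes every point, so it is a scalar. It fixes $1$, so it is the identity. Thus $L$ is a field automorphism $x\mapsto x^{p^j}$, and $\ga^{w-p^j}\in\ef_q^*$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
\noindent{\bf Proof of Theorem \ref{main}:} Suppose that $C$ is reducible, and take $k,\lambda,a_1,a_2$ from Lemma \ref{lem:wolf}. Then (2) and (5) hold, and (1) holds because $h_{a_1}(x)\neq h_{a_2}(x)$.

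We obtain (3) from projectivity, as in \cite[Lemma 4]{feng}. The element $\zeta=\beta^{(a_1-a_2)\D}$ of $\ef_q^*$ has order $(q-1)/v$. By \eqref{eq:words}, coordinates $0$ and $t$ of $C$ are proportional if and only if $\beta^{a_1t}=\beta^{a_2t}\in\ef_q$, that is,
\begin{equation}\label{eq:proj}
t=s\D\quad\text{with}\quad\zeta^s=1.
\end{equation}
These integers $t$ must be exactly the multiples of $n=\lambda\D$. Hence $\zeta$ has order $\lambda$, and
\[
\lambda v=q-1,\qquad nv=r-1.
\]
In particular $q>2$. Since $\ga^{a_in}=1$, we have $v\mid a_i$ for $i=1,2$, and (3) follows.

It remains to prove (4). Put $w=1+\tilde a_2(a_1-a_2)$. Then $a_2w-a_1=(a_2\tilde a_2-1)(a_1-a_2)$, so
\begin{equation}\label{eq:w}
w\equiv1\pmod v,\qquad a_2w\equiv a_1\pmod{v\D}.
\end{equation}
In particular $\gcd(w,\D)=1$. If $k=1$, then $\D=1$ and (4) holds with $j=0$. If $k=2$ and $q$ is odd, then $a_1$ and $a_2$ are odd by (2), so $v$ is even. Thus $(k,v)=(2,1)$ forces $p=2$, which is the first alternative in (4). From now on we assume
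\[
k\ge2\quad\text{and}\quad(k,v)\ne(2,1).
\]
Three lemmas finish the proof.

\begin{lem}\label{lem:trace}
There is $\theta\in\ef_r^*$ such that
\begin{equation}\label{eq:key}
\tr(\theta x^w)^\lambda=\tr(x)^\lambda\quad\text{for all }x\in\ef_r^*.
\end{equation}
\end{lem}
\begin{proof}
Take a word $c$ of weight $(\lambda-1)q^{k-1}$ and write it as in \eqref{eq:words}. It lies in neither irreducible subcode, so $ab\ne0$. Split the positions into $\D$ blocks of size $\lambda$ according to their residues modulo $\D$. The entries in the block of $t$ are
\begin{equation}\label{eq:block}
c_{t+s\D}=\beta^{a_2s\D}(\zeta^sA_t-B_t),\qquad 0\le s<\lambda.
\end{equation}
As $t$ runs through the residues modulo $\D$, $\beta^{a_1t}$ runs through the points of $PG(k-1,q)$. So exactly $q^{k-1}$ blocks have $A_t\ne0$. Each of them has at least $\lambda-1$ nonzero entries, and this already accounts for the whole weight of $c$. Hence every block contains a zero entry, and \eqref{eq:block} gives $A_t^\lambda=B_t^\lambda$ for all $t$. In other words,
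\[
\tr(ay^{a_1})^\lambda=\tr(by^{a_2})^\lambda\quad\text{for all }y\in\ef_r^*.
\]

Put $\theta=ab^{-w}$. By (2), any $x\in\ef_r^*$ can be written as $x=bzy^{a_2}$ with $z\in\ef_q^*$ and $y\in\ef_r^*$. By \eqref{eq:w}, $z^{w-1}$ and $y^{a_2w-a_1}$ are $\lambda$-th roots of unity, and so lie in $\ef_q$. Therefore
\[
\tr(\theta x^w)^\lambda=z^\lambda\tr(ay^{a_1})^\lambda
=z^\lambda\tr(by^{a_2})^\lambda=\tr(x)^\lambda.\qedhere
\]
\end{proof}

For $k=2$, the next proof adapts a degree argument from the proof of the Carlitz--McConnel theorem by Bruen and Levinger \cite{bl}; see also Lenstra \cite{lenstra}.

\begin{lem}\label{lem:delta}
We have $w\equiv p^j\pmod\D$ for some $j\ge0$.
\end{lem}
\begin{proof}
For $k\ge3$, apply Lemma \ref{lem:singer} to \eqref{eq:key}.

Let $k=2$. Then $\D=q+1$, and $2\lambda\le q-1$ because $v\ge2$. Choose $z\ne0$ with $\tr(z)=0$, so that $\tr(zx)=zx(1-x^{q-1})$. By \eqref{eq:key}, $\theta z^w$ also has trace zero. Replace $x$ by $zx$ in \eqref{eq:key}, and put $u=x^{q-1}$ and $e=(w-1)/v$. We obtain
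\begin{equation}\label{eq:circle}
u^e(1-u^w)^\lambda=\kappa(1-u)^\lambda
\end{equation}
with a constant $\kappa\ne0$. Here $u$ ranges over the group $U$ of $(q+1)$-th roots of unity. Note that two polynomials of degree at most $q$ that agree on $U$ are equal.

For $0\le i\le\lambda$, let $e_i\in\{0,\dots,q\}$ be the residue of $e+iw$ modulo $q+1$. The $e_i$ are distinct, and \eqref{eq:circle} gives
\[
\sum_{i=0}^{\lambda}(-1)^i\binom\lambda iX^{e_i}=\kappa(1-X)^\lambda.
\]
So $e_i\le\lambda$ whenever $p\nmid\binom\lambda i$. Since $p\nmid\lambda$ and $\lambda\binom{\lambda-1}i=(\lambda-i)\binom\lambda i$, this applies to $i=0,1$ and to every $i$ with $p\nmid\binom{\lambda-1}i$. It follows that
\[
(X^{e_0}-X^{e_1})\sum_{i=0}^{\lambda-1}(-1)^i\binom{\lambda-1}iX^{e_i}
=\kappa X^{e_0}(1-X)^\lambda,
\]
because both sides have degree at most $2\lambda<q$, and they agree on $U$ by \eqref{eq:circle}.

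Put $N=|e_1-e_0|$. The last identity shows that $X^N-1$ has no root other than $1$ in $\overline{\ef}_p$, so $N$ is a power of $p$. Finally, $w\equiv\pm N$ and $-1\equiv q$ modulo $q+1$.
\end{proof}

The last step rests on the familiar fact that the elements of trace $1$ form a relative difference set \cite{eb}. We verify the one instance that we need.

\begin{lem}\label{lem:lift}
With the same $j$, we have $w\equiv p^j\pmod{v\D}$.
\end{lem}
\begin{proof}
Write $\theta=d^{p^j}$ with $d\in\ef_r^*$. Since $x^{w-p^j}\in\ef_q^*$ for all $x\in\ef_r^*$, identity \eqref{eq:key} becomes
\[
x^{\lambda(w-p^j)}\,\tr(dx)^{\lambda p^j}=\tr(x)^\lambda.
\]
The forms $\tr(dx)$ and $\tr(x)$ thus have the same kernel, so $d\in\ef_q^*$. Consequently $x^{\lambda(w-p^j)}$ has the constant value $d^{-\lambda p^j}$ on the elements of trace $1$.

Since $k\ge2$, we have $\ga\notin\ef_q$. So the equations $\tr(x)=1$ and $\tr(\ga x)=1$ are linearly independent and have a common solution $x$. Comparing the values at $x$ and $\ga x$ gives $\ga^{\lambda(w-p^j)}=1$. As $\ga$ has order $\lambda v\D$, the claim follows.
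\end{proof}

Lemma \ref{lem:lift} is the congruence in (4), so Theorem \ref{main} is proved.\hfill$\Box$

\medskip
\noindent{\it Remark (the exception is necessary):} Let $q>2$ be even, $k=2$ and $n=q^2-1$. Take \emph{any} $a_1,a_2$ prime to $q+1$ with $\gcd(a_1-a_2,q-1)=1$. Then $h_{a_1}(x)$ and $h_{a_2}(x)$ are distinct quadratics, and $\zeta$ generates $\ef_q^*$. By \eqref{eq:proj}, the code with check polynomial $h_{a_1}(x)h_{a_2}(x)$ is projective.

Formula \eqref{eq:block}, with $\lambda=q-1$, holds for every word. Each of the $q+1$ blocks has weight $q-2$, $q-1$ or $0$, according as neither, one or both of $A_t,B_t$ vanish. If $a\ne0$, then $A_t$ vanishes on exactly one block, which can be any block; the same holds for $b$ and $B_t$. So a nonzero word has weight $q(q-2)$ if $ab\ne0$ and these two blocks coincide, and weight $q(q-1)$ otherwise. The code therefore has two weights, with no further condition on $a_1,a_2$.

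For $q=16$ and $(a_1,a_2)=(3,1)$ this is a projective $[255,4]$ code with weights $224$ and $240$. Here $v\D=17$ and $w=3$. Another choice of $\ga,a_1,a_2$ for the same code can only replace $w$ by $\pm3^{\pm1}$, that is, by $\pm3$ or $\pm6$ modulo $17$. But the powers of $2$ modulo $17$ are $\pm1,\pm2,\pm4,\pm8$.

\section{Conclusion}
Once Wolfmann's decomposition is known, a single word of minimum weight is enough to determine how the two irreducible subcodes are related. The two alternatives in item (4) of Theorem \ref{main} are the two hypotheses of Vega's construction \cite{vega}, as restated in \cite[Theorem 1]{feng}. Every reducible two-weight projective cyclic code of length prime to $q$ therefore comes from that construction, as Vega conjectured.

Our argument uses projectivity to find the two weights and the order of $\zeta$, and it makes no claim about nonprojective codes. For one nonprojective family singled out in \cite{feng}, see Do Duc \cite{duc}.

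\end{document}
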